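\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\xx}{\mathbf{x}}

\title{Cluster complexes of Grassmannians are not contractible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the cluster complex of the open positroid variety $\Pi_{k,n}^{\circ}\subset \Gr(k,n)$ is never contractible. More generally, if the Donaldson--Thomas transformation of a quiver has finite order, then its cluster complex has nonzero reduced homology modulo every prime. The proof constructs roots of all orders of this transformation, up to homotopy, on the weight zero part of the complex.
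\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global topology of the cluster structure on the Grassmannian. Let $\Pi_{k,n}^{\circ}\subset \Gr(k,n)$ be the {\bf open positroid variety}, where all cyclically consecutive Pl\"ucker coordinates are nonzero. Its cluster structure was found by Scott \cite{S}. The {\bf cluster complex} $\CC_{k,n}$ is the simplicial complex whose vertices are the mutable cluster variables and whose maximal simplices are the clusters. It has dimension $(k-1)(n-k-1)-1$. For $k\le n/2$, it is infinite unless $k\le 2$, or $k=3$ and $n\le 8$.

The splicing isomorphism of Gorsky and Scroggin \cite{GS} gives local information about this complex. After freezing $k-1$ minors, $\Pi_{k,n}^{\circ}$ becomes a product of two smaller open positroid varieties, so the link of the corresponding simplex is the join $\CC_{k,n-a+1}*\CC_{k,a+k-1}$. We ask what the whole complex looks like. Two groups of earlier results bear on this question.

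First, a cluster complex of finite type is a sphere, by the work of Fomin and Zelevinsky \cite{FZY,FZ2}.

Second, several infinite complexes of finite mutation type are understood. Fomin, Shapiro and Thurston \cite{FST} proved that the cluster complex of a surface with boundary is contractible whenever it is infinite, while a closed surface with $s\ge 3$ punctures gives a homotopy sphere $S^{s-1}$. Qiu and Tang \cite{QT} proved contractibility for Euclidean quivers. Kaufman and Greenberg \cite[Conjecture 1.5]{KG} conjectured that the doubly extended types, which include $\Gr(3,9)$ and $\Gr(4,8)$, give homotopy spheres. Up to the duality $k\leftrightarrow n-k$, every other Grassmannian of infinite type has infinite mutation type, and these methods do not apply to it.

Our main theorem covers all Grassmannians.

\begin{theorem}
\label{thm: intro main}
Let $2\le k\le n-2$.

a) For every prime $p$ we have $\widetilde{H}_*(\CC_{k,n};\F_p)\neq 0$. In particular, $\CC_{k,n}$ is not contractible.

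b) If $\CC_{k,n}$ is infinite, then it is not Cohen--Macaulay over any $\F_p$, and hence not shellable.

c) If $n$ is prime, then $H_j(\CC_{k,n};\F_n)\neq 0$ for some $j\ge n-4$.
\end{theorem}

The homology in part (a) is forced by the periodicity of the {\bf Donaldson--Thomas transformation} $D$. This is an automorphism of the cluster complex $\CC$ of any quiver with a reddening sequence. For the Grassmannian it is given by the twist \cite{MS,Weng}. We will work with the weight zero part $\CC^0\subset \CC$ (see Definition \ref{def: weight zero}), which is all of $\CC$ when the exchange matrix is invertible.

\begin{theorem}
\label{thm: intro general}
Let $Q$ be a quiver with a reddening sequence, and let $\CC$ be its cluster complex.

a) For every $\ell\ge 1$ there are an open subset $X_\ell\subset (\CC^0)^\ell$ and a homeomorphism $\rho$ of $X_\ell$ with the following properties. The first projection $X_\ell\to \CC^0$ is a weak homotopy equivalence, $\rho^\ell$ acts by $D$ on each factor, and $\rho,\rho^2,\ldots,\rho^{\ell-1}$ have no fixed points.

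b) If $D$ has finite order, then $\widetilde{H}_*(\CC;\F_p)\neq 0$ for every prime $p$.

c) If $D$ has finite order and $\CC$ is infinite, then $\CC$ is not Cohen--Macaulay over any $\F_p$.
\end{theorem}

Parts (b) and (c) also apply to products of two simply laced Dynkin quivers \cite{Keller}, to maximal unipotent subgroups of simply laced groups \cite{GLS}, and to configurations of flags \cite{GSh}.

\begin{remark}
The finite order assumption cannot be dropped. The Kronecker quiver has a reddening sequence, its cluster complex is a line, and $D$ is a translation of this line.
\end{remark}

The group generated by $D$ is not enough for our purposes. Its order is usually not a prime power, and its subgroups of prime power order may have fixed points. Part (a) of Theorem \ref{thm: intro general} replaces it by cyclic groups of arbitrarily large prime power order, to which Smith theory applies. To build $X_\ell$ we use a pairing $\Lambda$ between cluster monomials, which is a form of Cao's tropical invariant \cite{Cao} and of the $\Lambda$-invariant of \cite{KKKO}. The space $X_\ell$ consists of the tuples with $\Lambda(u_i,u_j)<0$ for all $i<j$, and
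$$
\rho(u_1,\ldots,u_\ell)=(u_2,\ldots,u_\ell,Du_1).
$$
Rotations of this kind are familiar from the theory of cyclic objects, see for example \cite{BHM}. To compare $X_\ell$ with $\CC^0$, we retract convex sets of tropical points onto finite parts of the cluster complex. The retractions move points down in an order modeled on the dominance order of Qin \cite{Qin2}, see also \cite{RS}.

We do not determine the homotopy type of $\CC_{k,n}$. It is natural to ask whether it is a sphere of dimension $(k-1)(n-k-1)-2m-1$, where $m$ is the modality of the singularity $x^k+y^{n-k}$, whose link is the torus link $T(k,n-k)$. This holds in finite type, where $m=0$. For $\Gr(3,9)$ and $\Gr(4,8)$ we have $m=1$, in agreement with \cite{KG}.

Section \ref{sec: background} collects the facts about cluster algebras that we use. Section \ref{sec: minimal} develops the retractions. Section \ref{sec: construction} contains the construction of $X_\ell$ and the proofs of Theorem \ref{thm: intro general} and Theorem \ref{thm: intro main}(a,b). Section \ref{sec: associahedron} relates $\CC_{k,n}$ to the associahedron and proves Theorem \ref{thm: intro main}(c).

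\section{Background}
\label{sec: background}

\subsection{Cluster algebras}

Let $Q$ be a quiver with vertices $1,\ldots,r$, without loops or $2$-cycles. Its cluster complex $\CC$ does not depend on the choice of frozen variables \cite{CKLP}, so we omit them. We also write $\CC$ for the geometric realization, with its CW topology.

We follow the conventions of \cite{FZ4}. The seeds are indexed by the vertices $t$ of an $r$-regular tree. Each consists of a cluster $\xx_t=(x_{1;t},\ldots,x_{r;t})$ and a skew-symmetric matrix $B_t=(b_{ij})$. We fix an initial seed $t_0$, drop $t$ from the notation when it is clear, and put $[a]_+=\max(a,0)$.

With respect to a seed $t$, each cluster variable $x$ has a $g$-vector $g^t_x\in\Z^r$ and an $F$-polynomial $F^t_x=\sum_m c_my^m$. Let $S^t_x\subset \Z_{\ge0}^r$ be the support of $F^t_x$. With principal coefficients at $t$, the Laurent expansion of $x$ is
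\begin{equation}
\label{eq: expansion}
x=\sum_{m\in S^t_x}c_m\,y^m\,\xx_t^{\,g^t_x+B_tm}.
\end{equation}
The coefficients $c_m$ are positive and $0\in S^t_x$ \cite{DWZ,GHKK}. For cluster monomials, one adds the $g$-vectors and multiplies the $F$-polynomials.

\begin{lemma}
\label{lem: Laurent}
Suppose that $m\in S_x$ and $(g_x+Bm)_i<0$. Then $m+je_i\in S_x$ for some $j\neq 0$.
\end{lemma}

\begin{proof}
Put $\widehat{y}_i=y_i\xx^{Be_i}$. The variable $x$ remains a Laurent polynomial after mutation at $i$. Hence the coefficient of each negative power of $x_i$ in \eqref{eq: expansion} is divisible by $1+\widehat{y}_i$. In such a coefficient, every monomial is accompanied by another one which differs from it by a nonzero power of $\widehat{y}_i$.
\end{proof}

For $I\subset\{1,\ldots,r\}$, let $B_I$ be the corresponding principal submatrix of $B$. We need Qin's theorem that freezing operators preserve localized cluster monomials. For principal coefficients it reads as follows.

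\begin{theorem}[{\cite[Section 3]{Qin}}]
\label{thm: freezing}
Fix a seed and a subset $I$. For every cluster variable $x$ there is a cluster monomial $\overline{x}$ of the cluster algebra of $B_I$ such that $g_{\overline{x}}$ is the projection of $g_x$ to $\Z^I$, and $F_{\overline{x}}$ is obtained from $F_x$ by setting $y_j=0$ for all $j\notin I$.
\end{theorem}

\subsection{Tropical points}

A \textit{tropical point} is a collection $h=(h^t)$ of vectors in $\R^r$, one for each seed, which change under mutation at $i$ by the rule
\begin{equation}
\label{eq: tropical mutation}
h'_i=-h_i,\qquad h'_j=h_j+[-b_{ji}]_+[h_i]_+-[b_{ji}]_+[-h_i]_+\quad (j\neq i).
\end{equation}
Equivalently, $-h$ is a $Y$-pattern in the semifield $(\R,\max,+)$. Each seed $t$ identifies the space $\CT$ of tropical points with $\R^r$, and we call this identification the chart $t$.

Let $\sigma_t=\{h\in \CT: h^t\in \R^r_{\ge 0}\}$. The rule \eqref{eq: tropical mutation} is the change of initial seed for the $g$-vectors of $-B$. So, by \cite{DWZ,GHKK}, all changes of chart are linear on each $\sigma_t$, and these cones form a simplicial fan which is the cone over $\CC$. We call it the cluster fan. We identify a point $u=\sum a_ix_{i;t}$ of $\CC$ with the tropical point given by $u^t=(a_1,\ldots,a_r)$.

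For $w\in \R^r$ put
$$
f^t_x(w)=\max_{m\in S^t_x}(-m\cdot w).
$$
This function is convex and nonnegative, and it vanishes on $\R^r_{\ge 0}$. We call $m\in S_x^t$ \textit{extremal for $h$} if it attains the maximum at $w=h^t$. If $t'$ is the mutation of $t$ at $i$, then the tropicalization of \cite[Proposition 6.8]{FZ4} gives integers $\alpha,\beta$, independent of $h$, such that
\begin{equation}
\label{eq: f mutation}
f^{t'}_x(h^{t'})=f^t_x(h^t)+\alpha[h^t_i]_++\beta[-h^t_i]_+.
\end{equation}

\subsection{The Donaldson--Thomas transformation}

A quiver has a \textit{reddening sequence} if some cluster has $g$-vectors $-e_1,\ldots,-e_r$. This property is invariant under mutation and passes to full subquivers \cite{Muller}. We assume it from now on.

For each cluster variable $x$, the vectors $-g_x^t$ satisfy \eqref{eq: tropical mutation}. The tropical point which they define is again a cluster variable, denoted by $Dx$:
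\begin{equation}
\label{eq: DT}
(Dx)^t=-g^t_x\quad \text{for all } t.
\end{equation}
The map $D$ is a simplicial automorphism of $\CC$. Up to inversion, it is the cluster Donaldson--Thomas transformation of \cite{GSh}. Note that $Dx_{i;t}$ is the point $-e_i$ in the chart $t$, and that the $g$-vector of $D^{-1}x_{i;t}$ with respect to $t$ equals $-e_i$.

\begin{theorem}[\cite{MS,Weng}]
\label{thm: twist}
The mutable part of the quiver of $\Pi_{k,n}^{\circ}$ has a reddening sequence, and $D^{2n}=\mathrm{id}$.
\end{theorem}

\section{Minimal tropical points}
\label{sec: minimal}

We use a version with coefficients of the tropical friezes studied in \cite{Guo}.

\begin{definition}
Let $h\in \CT$. An $h$-frieze is a real function $\psi$ on the set of cluster variables such that, for every seed and every $i$,
$$
\psi(x_i)+\psi(x'_i)=\max\Big(-h_i+\sum_j[b_{ji}]_+\psi(x_j),\ \sum_j[-b_{ji}]_+\psi(x_j)\Big)-[-h_i]_+.
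$$
We write $\psi^t\in \R^r$ for the vector of values of $\psi$ on $\xx_t$.
\end{definition}

\begin{lemma}
\label{lem: friezes}
a) For each seed $t$ and each $v\in\R^r$ there is a unique $h$-frieze with $\psi^t=v$, namely
\begin{equation}
\label{eq: frieze}
\psi(x)=g^t_x\cdot v+f^t_x(h^t+B_tv)-f^t_x(h^t).
\end{equation}

b) The vectors $h^t+B_t\psi^t$ form a tropical point, which we denote by $h+B\psi$.

c) If $\psi$ is an $h$-frieze, then $\psi'$ is an $(h+B\psi)$-frieze if and only if $\psi+\psi'$ is an $h$-frieze.
\end{lemma}

\begin{proof}
The defining equations are the exchange relations with coefficients, evaluated in $(\R,\max,+)$ at $y=-h$. Part (a) is the tropicalization of the separation formula \cite[Corollary 6.3]{FZ4}. The variables $\widehat{y}$ tropicalize to $-(h^t+B_t\psi^t)$, so (b) follows from \cite[Proposition 3.9]{FZ4}. Part (c) is immediate from \eqref{eq: frieze}.
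\end{proof}

\begin{definition}
\label{def: weight zero}
Let $\CT^0\subset\CT$ be the set of points $B\psi$, where $\psi$ is a $0$-frieze. The weight zero part of the cluster complex is $\CC^0=\CC\cap \CT^0$.
\end{definition}

In each chart $\CT^0$ is the image of $B_t$. Thus $\CC^0$ is a countable polyhedral complex of finite dimension, possibly empty.

\begin{definition}
Let $E$ be a finite set of cluster variables. We write $h'\preceq_E h$ if $h'=h+B\psi$ for an $h$-frieze $\psi$ such that $\psi\le 0$ on $E$. The point $h$ is called $E$-minimal if $\psi=0$ is the only $h$-frieze with $\psi\le 0$ on $E$. We put
$$
M_E=\{h: h\text{ is $E$-minimal}\},\qquad K_E=\{h: 0\preceq_E h\}.
$$
\end{definition}

By Lemma \ref{lem: friezes}(c) the relation $\preceq_E$ is transitive, and
\begin{equation}
\label{eq: K}
K_E=\{B\psi:\ \psi \text{ is a $0$-frieze and }\psi\ge 0\text{ on }E\}\subset \CT^0.
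\end{equation}
This is a finite union of closed polyhedral cones. Clearly $M_E\cap K_E\subset\{0\}$. When $E$ grows, $M_E$ grows and $K_E$ shrinks. Put $E_t=\xx_t\cup D^{-1}\xx_t$, and call $E$ \textit{large} if it contains $E_{t_0}$.

\begin{example}
The cluster variables of the Kronecker quiver satisfy $x_{i-1}x_{i+1}=x_i^2+1$. The constant function $\psi=1$ is a $0$-frieze, so $B\psi\in K_E$ for all $E$. The point $B\psi$ spans the only ray which is missing from the cluster fan.
\end{example}

\begin{lemma}
\label{lem: criterion}
a) Fix any seed. A point $h$ is $E$-minimal if and only if the vectors
$$
g_x+Bm,\qquad x\in E,\quad m\in S_x\text{ extremal for }h,
$$
positively span $\R^r$.

b) If $E\supset E_t$, then $\sigma_t\subset M_E$.
\end{lemma}

\begin{proof}
a) The right hand side of \eqref{eq: frieze} is convex in $v$ and vanishes at $v=0$. So it is enough to test minimality on small $v$. Since $-m\cdot Bv=Bm\cdot v$, for small $v$ we have
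$$
\psi(x)=\max\{(g_x+Bm)\cdot v:\ m\text{ is extremal for }h\}.
$$
A finite set of vectors positively spans $\R^r$ exactly when no $v\neq 0$ pairs nonpositively with all of them.

b) If $h^t\ge 0$, then $m=0$ is extremal for every $x$. The $g$-vectors of $E_t$ with respect to $t$ are $\pm e_1,\ldots,\pm e_r$.
\end{proof}

\begin{lemma}
\label{lem: retraction}
For large $E$ there is a continuous retraction $R_E:\CT\to M_E$ such that $R_E(h)\preceq_E h$ for all $h$. Moreover, the inclusions
$$
M_E\setminus\{0\}\subset \CT\setminus K_E,\qquad (M_E\cap \CT^0)\setminus\{0\}\subset \CT^0\setminus K_E
$$
are homotopy equivalences.
\end{lemma}

\begin{proof}
Work in the chart $t_0$. Let $P(h)$ be the set of $v\in\R^r$ for which the frieze \eqref{eq: frieze} is nonpositive on $E$. It contains $0$ and is given by the inequalities
$$
(g_x+Bm)\cdot v\le f_x(h)+m\cdot h,\qquad x\in E,\ m\in S_x.
$$
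The inequalities with $x\in E_{t_0}$ and $m=0$ show that $P(h)$ is bounded. The left hand sides do not depend on $h$, and the right hand sides are continuous in $h$. Hence $P(h)$ varies continuously in the Hausdorff metric, by Hoffman's bound \cite{Hoffman}.

The function $\sum_{x\in E}e^{\psi(x)}$ is continuous in $(h,v)$. It is strictly convex in $v$, since all its terms are convex and $e^{v_1},\ldots,e^{v_r}$ are among them. So it has a unique minimum point $v(h)\in P(h)$, which depends continuously on $h$. Define $R_E(h)=h+Bv(h)$.

Let $\psi$ be the frieze given by $v(h)$, and let $\psi'$ be an $R_E(h)$-frieze which is nonpositive on $E$. Then $\psi+\psi'$ is an $h$-frieze which also gives a minimum point, so $\psi'=0$. Thus $R_E(h)\in M_E$. If $h\in M_E$, then $P(h)=\{0\}$ and $R_E(h)=h$.

Finally, $h+sBv(h)\preceq_E h$ for $0\le s\le 1$, because $P(h)$ is convex. By transitivity, this homotopy preserves the complement of $K_E$. It also preserves $\CT^0$.
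\end{proof}

In the chart $t_0$, let $\Sigma_E$ be the common refinement of the fans of linearity of the functions $f_x$, $x\in E$. The extremal exponents are constant on the relative interior of each cone of $\Sigma_E$, and they remain extremal on its boundary. By Lemma \ref{lem: criterion}(a), the set $M_E$ is a union of closed cones of the finite fan $\Sigma_E$. The next lemma says that each of them lies in one cone of Reading's mutation fan \cite{Reading}.

\begin{lemma}
\label{lem: signs}
Let $\tau\subset M_E$ be a cone of $\Sigma_E$. Then every coordinate $h^t_i$ is linear on $\tau$ and does not take both signs there. In particular, if $\sigma_t$ contains a relative interior point of $\tau$, then $\tau\subset \sigma_t$.
\end{lemma}

\begin{proof}
Suppose that $t$ is a seed such that $h^t$ and all $f^t_x(h^t)$, $x\in E$, are linear on $\tau$. This is the case for $t=t_0$.

Assume that $h^t_i$ takes both signs on $\tau$. Then it vanishes at some relative interior point $z$. Since $z\in M_E$, Lemma \ref{lem: criterion}(a) gives $x\in E$ and an exponent $m\in S^t_x$, extremal for $z$, such that $(g^t_x+B_tm)_i<0$. By Lemma \ref{lem: Laurent} there is $m'=m+je_i\in S^t_x$ with $j\neq 0$. It is extremal for $z$ as well, because $z^t_i=0$. The linear functions $-m\cdot h^t$ and $-m'\cdot h^t$ on $\tau$ are bounded above by the linear function $f^t_x(h^t)$, with equality at $z$. So all three functions coincide on $\tau$. Then $h^t_i$ vanishes on $\tau$, a contradiction.

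Therefore $[h^t_i]_+$ and $[-h^t_i]_+$ are linear on $\tau$. By \eqref{eq: tropical mutation} and \eqref{eq: f mutation}, our assumption on $t$ passes to its mutation at $i$, and by induction to every seed.
\end{proof}

\begin{theorem}
\label{thm: minimal}
For every finite $E$, the set $M_E$ is contained in a finite union of the cones $\sigma_t$.
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. We are free to enlarge $E$, so assume that it is large. Call a cone $\tau\subset M_E$ of $\Sigma_E$ \textit{good} if it lies in some $\sigma_t$.

1) We claim that $\tau$ is good if it contains a nonzero point $h$ of some $\sigma_t$. Work in the chart $t$, and let $I=\{i:h_i=0\}$. This is a proper subset of $\{1,\ldots,r\}$. The exponents $m\in S_x$ which are extremal for $h$ are those supported on $I$, that is, the exponents of $F_{\overline{x}}$ in Theorem \ref{thm: freezing}. Let $\overline{E}$ be the set of cluster variables for $B_I$ which occur in the monomials $\overline{x}$, $x\in E$.

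Let $z\in M_E$ be close to $h$, and let $z_I$ be its projection to $\R^I$. An exponent $m\in S_x$ which is extremal for $z$ is supported on $I$, and it is an exponent of $F_{\overline{x}}$ extremal for $z_I$. The projection of $g_x+Bm$ to $\R^I$ equals $g_{\overline{x}}+B_Im$. This is a sum of vectors of the same kind for the factors of $\overline{x}$. A projection of a positively spanning set is positively spanning, so $z_I\in M_{\overline{E}}$ by Lemma \ref{lem: criterion}(a).

Under mutations at the vertices of $I$, the coordinates indexed by $I$ change by the rule \eqref{eq: tropical mutation} for $B_I$. The induction hypothesis therefore gives a finite set of seeds $s$, obtained from $t$ by such mutations and independent of $z$, such that $z^s_I\ge 0$ for one of them. For all these seeds we have $h^s=h^t$, so $z^s_j>0$ for $j\notin I$ when $z$ is close enough to $h$. Hence $z$ lies in the cluster fan. Taking $z$ in the relative interior of $\tau$, we get the claim from Lemma \ref{lem: signs}.

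2) Let $h\in M_E$ be nonzero, so that $h\notin K_E$. We claim that $h$ is joined to a point $h'$ of the cluster fan by a path in $\CT\setminus K_E$. Recall that the points $\pm e_j$ of any chart belong to the cluster fan.

If $B$ is singular, choose $e_j\notin \CT^0$ in the chart $t_0$. One of the two segments from $h$ to $\pm e_j$ avoids $\CT^0$, except possibly at $h$. So it avoids $K_E$.

If $B$ is invertible, then $h=B\psi$ for a unique $0$-frieze $\psi$. By \eqref{eq: K} we have $\psi(x)<0$ for some $x=x_{i;t}\in E$. In the chart $t$, the half-space $\{w:(B_t^{-1}w)_i<0\}$ contains $h$, avoids $K_E$, and contains one of the points $\pm e_j$.

3) Let $h$ and $h'$ be as in 2). Enlarge $E$ so that $h'\in M_E$, using Lemma \ref{lem: criterion}(b). The path still avoids $K_E$, so $R_E$ maps it to a path from $h$ to $h'$ in $M_E\setminus\{0\}$. By 1), the union of the good cones and the union of the other cones of $M_E$ meet only at the origin, and $h'$ lies in the first union. Both unions are closed, so $h$ lies in the first one too.

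Thus all of $M_E$ lies in the cluster fan. By Lemma \ref{lem: signs}, each of its finitely many cones is good.
\end{proof}

It follows that the CW topology on $\CC\cap M_E$ agrees with the topology induced from $\CT$, and that $M_E\setminus\{0\}\cong(\CC\cap M_E)\times\R_{>0}$. Conversely, every compact subset of $\CC$ lies in some $M_E$ by Lemma \ref{lem: criterion}(b).

\begin{corollary}
\label{cor: suspension}
Let $c$ be the corank of $B$. Then $\widetilde{H}_{j+c}(\CC;\F_p)\simeq \widetilde{H}_j(\CC^0;\F_p)$ for all $j$, with the convention $\widetilde{H}_{-1}(\varnothing;\F_p)=\F_p$.
\end{corollary}

\begin{proof}
In the chart $t_0$, write $\CT=\CT^0\times \R^c$. Since $K_E$ is a closed subset of $\CT^0$, we have an equality of pairs
$$
(\CT,\CT\setminus K_E)=(\CT^0,\CT^0\setminus K_E)\times(\R^c,\R^c\setminus\{0\}).
$$
The K\"unneth formula gives isomorphisms $\widetilde{H}_{j+c}(\CT\setminus K_E)\simeq \widetilde{H}_j(\CT^0\setminus K_E)$, compatible with enlarging $E$. By Lemma \ref{lem: retraction}, these are the reduced homology groups of $\CC\cap M_E$ and $\CC^0\cap M_E$. Now take the direct limit over all large $E$.
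\end{proof}

\section{Construction}
\label{sec: construction}

For a point $u=\sum a_ix_{i;t}$ of $\CC$, we define $\psi(u)$, $g^s_u$ and $f^s_u$ by linearity in the $a_i$. Since changes of chart are linear on the cones of the cluster fan, \eqref{eq: DT} extends to $(Du)^s=-g^s_u$. In particular $(Du)^t=-u^t$, so $u\in \CC^0$ if and only if $Du\in\CC^0$.

\begin{definition}
For $u\in \CC^0$ and $h\in \CT^0$, choose a $0$-frieze $\psi$ with $B\psi=h$ and put
$$
\Lambda(u,h)=\psi(u).
$$
\end{definition}

If $u\in \sigma_t$, then $\psi(u)=u^t\cdot \psi^t$. The vector $u^t$ lies in the image of $B_t$, so it is orthogonal to the kernel of $B_t$. Hence $\Lambda(u,h)$ does not depend on the choice of $\psi$. The same formula shows that $\Lambda$ is continuous on each product of two cells of $\CC^0$. As $\CC^0$ is countable, $\Lambda$ is continuous on $\CC^0\times\CC^0$.

\begin{lemma}
\label{lem: pairing}
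Let $u,w\in\CC^0$.

a) The function $\Lambda(u,-)$ on $\CT^0$ is convex and positively homogeneous in every chart, and it takes a negative value.

b) If $E$ contains the support of $u$, $h\in\CT^0$ and $h'\preceq_E h$, then $\Lambda(u,h')\le \Lambda(u,h)$.

c) We have $\Lambda(u,u)=0$ and $\Lambda(u,w)=\Lambda(w,Du)$.
\end{lemma}

\begin{proof}
a) By \eqref{eq: frieze}, in any chart
\begin{equation}
\label{eq: pairing}
\Lambda(u,Bv)=g_u\cdot v+f_u(Bv),
\end{equation}
which is convex and positively homogeneous. In a chart $t$ with $u\in\sigma_t$ it equals $u^t\cdot v$, and this is negative for $v=-u^t$.

b) Write $h=B\psi$ and $h'=h+B\psi'$, where $\psi'\le 0$ on $E$. By Lemma \ref{lem: friezes}(c) the sum $\psi+\psi'$ is a $0$-frieze, so $\Lambda(u,h')=\psi(u)+\psi'(u)\le \psi(u)$.

c) Choose $t$ with $w\in \sigma_t$, and write $w^t=B_tv$. Then $\Lambda(w,w)=B_tv\cdot v=0$. Since $f^t_u(w^t)=0$, equation \eqref{eq: pairing} gives $\Lambda(u,w)=g^t_u\cdot v$. Now write $-g^t_u=(Du)^t=B_tv'$. Then
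$$
\Lambda(w,Du)=w^t\cdot v'=B_tv\cdot v'=-v\cdot B_tv'=g^t_u\cdot v=\Lambda(u,w).\qedhere
$$
\end{proof}

\begin{definition}
For $\ell\ge 1$, we define an open subset of $(\CC^0)^\ell$ by
$$
X_\ell=\{(u_1,\ldots,u_\ell):\ \Lambda(u_i,u_j)<0\text{ for all }i<j\},
$$
and put $\rho(u_1,\ldots,u_\ell)=(u_2,\ldots,u_\ell,Du_1)$.
\end{definition}

\begin{example}
The complex $\CC_{2,5}$ is a pentagon, with vertices $x_i$, $i\in\Z/5$, and relations $x_{i-1}x_{i+1}=x_i+1$. Take $b_{12}=1$. The point $x_2$ equals $B\psi$, where $\psi$ takes the values $-1,0,1,1,0$ on $x_1,\ldots,x_5$. By cyclic symmetry,
$$
\Lambda(x_i,x_{i+j})=0,\,-1,\,0,\,1,\,1\quad\text{for }j=0,1,2,3,4,
$$
and $Dx_i=x_{i+2}$. The pair $(x_i,x_{i+1})$ belongs to $X_2$, and $\rho$ sends it to $(x_{i+1},x_{i+2})$.
\end{example}

\begin{lemma}
\label{lem: fibers}
For every $(u_1,\ldots,u_\ell)\in X_\ell$, the space
$$
Y=\{w\in \CC^0:\ \Lambda(u_i,w)<0\text{ for }i=1,\ldots,\ell\}
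$$
is nonempty and weakly contractible.
\end{lemma}

\begin{proof}
Work in the chart $t_0$, and let $W\subset\CT^0$ be given by the same inequalities. By Lemma \ref{lem: pairing}(a), it is a convex cone which does not contain the origin, and it is nonempty for $\ell=1$. For $\ell\ge 2$, Lemma \ref{lem: pairing}(a,c) gives
$$
\Lambda(u_i,u_\ell+Du_1)\le \Lambda(u_i,u_\ell)+\Lambda(u_i,Du_1)=\Lambda(u_i,u_\ell)+\Lambda(u_1,u_i).
$$
Both terms on the right are nonpositive and at least one is negative. So $u_\ell+Du_1\in W$.

Let $A\subset Y$ be compact, possibly empty. Choose a large $E$ which contains the supports of all $u_i$ and satisfies $A\subset M_E$. By Lemma \ref{lem: pairing}(b), the retraction $R_E$ maps $W$ to $W\cap M_E$. By Theorem \ref{thm: minimal}, composing it with rescaling gives a continuous map $W\to Y$, which is the identity on $A$. Therefore $Y$ is nonempty, and the inclusion of $A$ into $Y$ factors through the contractible space $W$.
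\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro general}(a)]
The space $X_{\ell+1}$ is open in $X_\ell\times \CC^0$, so its projection to $X_\ell$ is a Serre microfibration. Its fibers are weakly contractible by Lemma \ref{lem: fibers}. A Serre microfibration with weakly contractible fibers is a Serre fibration \cite[Lemma 2.2]{Weiss}, and hence a weak homotopy equivalence. Composing these projections, we see that $X_\ell\to X_1=\CC^0$ is a weak homotopy equivalence.

By Lemma \ref{lem: pairing}(c), the inequalities $\Lambda(u_1,u_j)<0$ and $\Lambda(u_j,Du_1)<0$ are equivalent. So the homeomorphism $\rho$ of $(\CC^0)^\ell$ maps $X_\ell$ onto itself. Clearly $\rho^\ell$ acts by $D$ on each factor. If $0<j<\ell$, then a fixed point of $\rho^j$ satisfies $u_{j+1}=u_1$. This is impossible, since $\Lambda(u_1,u_{j+1})<0=\Lambda(u_1,u_1)$.
\end{proof}

To go further, we recall two facts from Smith theory. An open subset of a finite-dimensional CW complex is paracompact, locally contractible and of finite covering dimension, so they may be stated in singular cohomology.

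\begin{theorem}[{\cite[Chapter III]{Bredon}}]
\label{thm: Smith}
a) Suppose that a finite $p$-group acts on an open subset $X$ of a finite-dimensional CW complex. If $\widetilde{H}_*(X;\F_p)=0$, then the action has a fixed point.

b) Suppose that $G=\Z/p$ acts freely and simplicially on a finite-dimensional complex $X$. If $H^j(X;\F_p)=0$ for all $j\ge j_0$, then $H^{j_0}(X/G;\F_p)=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: intro general}(b,c)]
Suppose that $D^N=\mathrm{id}$, and choose a power $\ell$ of $p$ with $\ell>N$. On $X_\ell$ we have $(\rho^N)^\ell=\mathrm{id}$, so $\rho^N$ generates a finite $p$-group. By part (a), this group has no fixed points. Theorem \ref{thm: Smith}(a) implies that
$$
\widetilde{H}_*(\CC^0;\F_p)\simeq \widetilde{H}_*(X_\ell;\F_p)\neq 0.
$$
This holds for empty $\CC^0$ too, by our convention. Now (b) follows from Corollary \ref{cor: suspension}.

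Every simplex of codimension one in $\CC$ lies in exactly two clusters. So if the support of a cycle of top dimension contains a cluster, it contains all the mutations of that cluster, and hence all clusters. If $\CC$ is infinite, there are no such cycles. Then the homology found in (b) lies below the top dimension, and $\CC$ is not Cohen--Macaulay over $\F_p$.
\end{proof}

Together with Theorem \ref{thm: twist}, this proves Theorem \ref{thm: intro main}(a,b).

\section{Relation to the associahedron}
\label{sec: associahedron}

The argument above does not say in which degree the homology lies. For prime $n$ we bound the degree from below, by comparing $\CC_{k,n}$ with the complex $\CC_{2,n}\cong S^{n-4}$ of noncrossing diagonals of an $n$-gon.

We number the columns modulo $n$ and write $[a,a+i)=\{a,\ldots,a+i-1\}$. To a diagonal $\{a,b\}$ of the $n$-gon, with $2\le b-a\le n-2$, we attach the set of Pl\"ucker coordinates
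$$
P(a,b)=\big\{\Delta_{[a,a+i)\cup[b,b+j)}:\ i+j=k,\ \ 0<i<b-a,\ \ 0<j<n-(b-a)\big\}.
$$
It is nonempty for $2\le k\le n-2$, and none of its elements is frozen. Like the minors which are frozen in splicing \cite{GS}, these minors test the transversality of two flags spanned by consecutive columns.

\begin{lemma}
\label{lem: noncrossing}
For any collection of pairwise noncrossing diagonals, the union of the sets $P(a,b)$ is contained in a cluster.
\end{lemma}

\begin{proof}
By \cite{OPS,S}, it is enough to check that any two of the corresponding subsets $I,I'$ are weakly separated. If they are not, there are cyclically ordered elements $i_1,i_2,i_3,i_4$ with $i_1,i_3\in I\setminus I'$ and $i_2,i_4\in I'\setminus I$. Then each of the cyclic intervals $(i_4,i_1]$ and $(i_2,i_3]$ contains the first element of one of the two intervals forming $I$. Likewise, each of $(i_1,i_2]$ and $(i_3,i_4]$ contains the first element of one of the two intervals forming $I'$. So the two diagonals cross, a contradiction.
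\end{proof}

The cyclic shift $(v_1,\ldots,v_n)\mapsto (v_2,\ldots,v_n,(-1)^{k-1}v_1)$ of the columns permutes the Pl\"ucker coordinates, the cluster variables and the clusters. This defines an action of $\Z/n$ on $\CC_{k,n}$.

\begin{lemma}
\label{lem: no fixed points}
The cyclic shift has no fixed points in $\CC_{k,n}$.
\end{lemma}

\begin{proof}
Suppose that there is a fixed point. The product $U$ of the cluster variables in its support is then invariant. Let $e$ be the degree of $U$, and consider the invariant rational function
$$
\phi=U^n\Big/\prod_{a=1}^n\Delta_{[a,a+k)}^{\,e}
$$
on $\Gr(k,n)$. It is a nontrivial character of a cluster torus, so it has no critical points in this torus. In particular, it has no totally positive critical points.

On the other hand, the cyclic shift fixes a totally positive point $L\in \Gr(k,n)$, see \cite{Karp}. Its eigenvalues on $\C^n$ are distinct, so $1$ is not an eigenvalue of its action on the tangent space $\mathrm{Hom}(L,\C^n/L)$. Therefore the invariant covector $d\phi|_L$ vanishes, a contradiction.
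\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: intro main}(c)]
Send each diagonal $\{a,b\}$ to the barycenter of the simplex $P(a,b)$. By Lemma \ref{lem: noncrossing}, this extends linearly to a continuous map
$$
S^{n-4}\cong \CC_{2,n}\to \CC_{k,n},
$$
which commutes with the action of $G=\Z/n$. Since $n$ is prime, both actions are free by Lemma \ref{lem: no fixed points}. We get maps
$$
\F_n=H^{n-4}(BG;\F_n)\to H^{n-4}(\CC_{k,n}/G;\F_n)\to H^{n-4}(S^{n-4}/G;\F_n).
$$
The composition is injective, because $S^{n-4}$ is $(n-5)$-connected. Hence the middle group is nonzero. By Theorem \ref{thm: Smith}(b), the complex $\CC_{k,n}$ has nonzero cohomology, and so nonzero homology, with coefficients in $\F_n$ in some degree $j\ge n-4$.
\end{proof}

\end{document}
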